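# On the complexity of genome aliquoting and robust graph isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the genome aliquoting problem, we are given a genome with $p$ copies of every gene and look for the nearest perfect polyploid. For $p=2$ this is genome halving, which has polynomial algorithms under the double cut and join (DCJ) and the reversal/translocation (RT) distances. For larger $p$, Warren and Sankoff gave a 2-approximation under DCJ, but the complexity of the problem was unknown.

We prove that aliquoting is NP-hard, and has no approximation scheme unless P = NP, for every $p\ge3$ and under both distances. Using the recent Unique Games theorem, we also show that a ratio of $4/3-\varepsilon$ is NP-hard for a suitable constant $p$.

The second reduction also settles the complexity of robust graph isomorphism. Even for graphs of bounded degree, it is NP-hard to tell whether some bijection preserves a $1-\varepsilon$ fraction of the edges or no bijection preserves an $\varepsilon$ fraction.

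## 1. Introduction

Many plants descend from polyploids, whose genomes consisted of several identical sets of chromosomes. Later rearrangements mix these sets, but the copies of each gene remain recognizable. It is natural to reconstruct the ancestor as the perfect polyploid that explains the present gene order with the fewest rearrangements.

With two copies of each gene, this is the *halving* problem. Warren and Sankoff [19] introduced the version with $p$ copies and called it *aliquoting*. In this paper we show that halving is the only tractable case.

### 1.1. Previous results and our contribution

Halving is solvable in polynomial time under the RT distance [8] and the DCJ distance [15]. For general $p$, Warren and Sankoff first proposed a heuristic [19]. They later solved the problem under the breakpoint distance and derived a 2-approximation for DCJ [20]. Exact approaches use integer programming [2]. To our knowledge, the following question has remained open.

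> 1. Can aliquoting under the DCJ or RT distance be solved in polynomial time when $p\ge3$?

The answer is negative for every such $p$ unless P = NP (Theorem 1). Moreover, no ratio below $4/3$ is achievable for all $p$ (Theorem 2).

As we will see, a good ancestor can be an approximate symmetry of a graph. This leads to a problem outside of biology. Two graphs with equal numbers of vertices and of edges are *$\beta$-isomorphic* if some bijection maps at least a $\beta$ fraction of the edges to edges.

Arvind et al. [1] proved that the maximum number of preserved edges is NP-hard to approximate beyond a factor of 0.94. In the *robust* isomorphism problem, the graphs are promised to be almost isomorphic. O'Donnell, Wright, Wu and Zhou [17] showed that, for some fixed $\varepsilon_0>0$ and all $\varepsilon>0$, it is hard to distinguish $\beta\ge1-\varepsilon$ from $\beta<1-\varepsilon_0$. Their proof assumes that random 3XOR formulas are hard to refute.

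> 2. Is robust isomorphism NP-hard? Does it stay hard if we only want to preserve a small constant fraction of the edges?

We answer both parts affirmatively (Theorem 3). The reduction is deterministic and produces graphs of bounded degree, for which exact isomorphism is in P [14].

| Problem | Previously | This paper |
|---|---|---|
| aliquoting, $p=2$ | polynomial [8, 15] | |
| aliquoting, any fixed $p\ge3$ | ratio 2 for DCJ [20] | NP-hard within some constant $>1$ |
| aliquoting, large $p$ | ratio 2 for DCJ [20] | NP-hard within $4/3-\varepsilon$ |
| robust isomorphism | $1-\varepsilon$ vs. $1-\varepsilon_0$, from random 3XOR [17] | $1-\varepsilon$ vs. $\varepsilon$ is NP-hard |

The last two rows use the Unique Games theorem, conjectured by Khot [12] and proved in a recent preprint [18]. Theorem 1 does not depend on it.

Our plan comes from Kováč's work on the breakpoint distance [13]. He represents a variable by a gadget with two perfect matchings, red and green, and lets the unknown ancestor choose between them. A *normal form lemma* then shows that an unconstrained ancestor gains nothing by doing anything else. We also use his encoding of a regular graph as a duplicated genome by an Eulerian tour. The new difficulty is that our solution chooses the correspondence between gene copies as well as the ancestor.

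### 1.2. Road map

Section 2 defines the problems, and Section 3 reduces a graph version of aliquoting to all the genome models at once. Section 4 treats fixed ploidy with gadgets that offer two matchings. Section 5 uses gadgets with many matchings to prove Theorems 2 and 3. Section 6 lists open questions.

## 2. Preliminaries

### 2.1. Genomes and distances

Each gene has two *extremities*, and the *base matching* $B$ joins the two extremities of every gene. A *genome* is a matching on the extremities. Its edges are *adjacencies* and its unmatched extremities are *telomeres*. The cycles and paths of its union with $B$ are the circular and linear chromosomes.

A *2-break* replaces two edges of a matching by two other edges on the same four vertices. It changes the number of cycles in the union with any other matching by at most one. Two parallel edges count as a cycle.

A *DCJ* operation is a 2-break or one of its analogues involving telomeres, such as cutting an adjacency. The *RT* operations are reversals, translocations, fusions and fissions of linear chromosomes. Each of them is a DCJ, so the RT distance is at least the DCJ distance. We use two known formulas for genomes on $m$ distinct genes.

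* If one of the two genomes has no telomeres, their DCJ distance is $m-c$, where $c$ is the number of cycles in their union [3].
* Two single linear chromosomes are at most $m+2-c+h$ reversals apart, where $h$ is the number of *hurdles* [10]. All hurdles but one occupy pairwise disjoint intervals of the first chromosome. Apart from intervals at the chromosome ends, each contains both ends of an adjacency present only in the second genome.

### 2.2. Polyploid genomes

For a genome $\alpha$ on $n$ genes, the *perfect polyploid* $p\alpha$ consists of $p$ copies of every chromosome of $\alpha$. One may also allow the copies of a circular chromosome to be concatenated. Our results hold under either convention.

In the *aliquoting* problem, we are given a genome $\gamma$ with $p$ copies of every gene. We minimize the distance between $\gamma$ and $p\alpha$ over all $\alpha$ and all correspondences between the copies of each gene. By *all models* we mean the following.

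* The DCJ distance, where $\gamma$ is one circular or one linear chromosome. The ancestor may be unrestricted, or required to be linear, circular or unichromosomal.
* The RT distance, where $\gamma$ is one linear chromosome and the ancestor has one or any number of linear chromosomes.

### 2.3. The graph problem

Let $G$ be a $p$-regular multigraph on $2n$ vertices. Its edges form a perfect matching $\gamma$ on its $2pn$ half-edges. Let $\alpha$ be any perfect matching on $V(G)$, not necessarily made of edges of $G$. A *lift* of $\alpha$ matches, for every $xy\in\alpha$, the half-edges at $x$ bijectively to those at $y$.

A *solution* is a lift $\theta$ of some $\alpha$. Let $c(\theta)$ be the number of cycles of $\gamma\cup\theta$, and put
$$\mathrm{cost}(\theta)=pn-c(\theta),\qquad \mathrm{opt}(G)=\min_\theta \mathrm{cost}(\theta).$$
The *length* of a cycle is its number of $\gamma$-edges.

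We call $G$ a *gadget graph* if its vertices are partitioned into *gadgets*, each identified with $\mathbb F_2^q$. A vertex is *even* or *odd* according to its number of ones. A matching $\alpha$, or a lift of it, is *aligned* if in every gadget $\alpha$ is the translation by some unit vector. Thus each gadget offers $q$ matchings. Throughout, $p$ and $q$ are constants.

## 3. From graphs to genomes

**Proposition 1.** *Let $G$ be a gadget graph in which every gadget lies within one connected component. In all models, we can construct in polynomial time an aliquoting instance whose optimum is at least $\mathrm{opt}(G)-1$ and at most $\mathrm{cost}(\theta)+O(\sqrt n)$ for every aligned solution $\theta$.*

*Proof.* Color the gadgets greedily with $O(1)$ colors so that distinct gadgets joined by an edge have different colors. List them cyclically as $Q_1,Q_2,\dots$, one color class after another. Let $B$ match the odd vertices of each $Q_i$ to the even vertices of $Q_{i+1}$. Then $G\cup B$ is connected.

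The edges of $B$ are our genes. Any lift of $B$ gives $p$ copies of each gene and turns $\gamma$ into a genome with circular chromosomes. If two copies of a gene lie on different chromosomes, a 2-break in the lift merges these chromosomes. When no such copies remain, connectivity implies that there is one chromosome, an Eulerian tour. If a linear input is required, we cut one adjacency, which changes DCJ distances by at most one.

*Lower bound.* Take any ancestor and any correspondence of copies. Pair up the telomeres of the ancestor and lift the new pairs arbitrarily. This gives a solution and destroys no cycle. Hence the DCJ distance from the circular input was at least $\mathrm{opt}(G)$. The bounds for linear inputs and for RT follow.

*Upper bound for DCJ.* Let $\theta$ lift an aligned $\alpha$. Every chromosome of $\alpha$ runs around the cyclic list, advancing by one gadget per gene. So there are at most $2^{q-1}$ chromosomes. Merge them by 2-breaks, each of which lifts to $p$ 2-breaks of $\theta$.

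Now cut one adjacency of the ancestor and its $p$ lifts. This leaves $p$ copies of one linear chromosome, which we may close into circles if required. We have used $O(1)$ operations.

*Upper bound for RT.* Fuse the $p$ linear copies into one chromosome $\theta'$. It differs from $\theta$ in $O(1)$ adjacencies, so it suffices to show that there are $O(\sqrt n)$ hurdles.

Call an adjacency of $\gamma$ *short* if it is not in $\theta'$ and its ends are separated by fewer than $\sqrt n$ genes of $\theta'$. With $O(\sqrt n)$ exceptions, the stretch between the ends of a short adjacency uses only adjacencies of $\theta$. For large $n$, the ends then lie in distinct gadgets less than $\sqrt n$ apart in the list. These gadgets have different colors, so they lie within $\sqrt n$ of a boundary between color classes.

Hence there are $O(\sqrt n)$ short adjacencies. Among the disjoint hurdle intervals, at most $pn/\sqrt n+2$ contain no short adjacency. ∎

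## 4. Aliquoting for a fixed ploidy

**Theorem 1.** *For every $p\ge3$ there is $\varepsilon_p>0$ such that, in all models, the optimum of the aliquoting problem is NP-hard to approximate within $1+\varepsilon_p$.*

For $p=3$ our gadget is a red-green square, which also underlies Caprara's reduction for the median problem [6]. Related normal forms for medians were proved by Xu and Sankoff [21] and by Cunha et al. [7]. In a median problem, each cycle uses the edges of only one input genome. Here a cycle may use any edges, so we need a separate argument.

### 4.1. Overview of the proof

We start from breakpoint graph decomposition. An instance is a graph with $b$ black and $b$ gray edges, in which each vertex meets equally many edges of the two colors, at most two of each. We want to partition the edges into as many alternating closed trails as possible. Berman and Karpinski [4] proved that there is $\eta_0>0$ for which it is NP-hard, given an instance and a number $k_0$, to tell whether the maximum is at least $k_0$ or at most $k_0-\eta_0b$.

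Discard isolated vertices and components that are cycles, adjusting $k_0$, and suppress the vertices of degree two. We get a 4-regular multigraph $F_0$ with at most $b$ vertices.

A *transition* at a vertex is one of the three pairings of its half-edges. Choosing a transition at every vertex partitions the edges into closed trails. Number the half-edges at each vertex so that the alternating transitions are $12|34$ and $23|41$. Let $\mu_0$ be the maximum number of trails when only these two are allowed.

We first remove the need to forbid the third transition. Replace every vertex $v$ by a wheel with rim $v_1v_2v_3v_4$ and a hub, and attach the $i$-th half-edge to $v_i$. Call the resulting 4-regular multigraph $F$.

Inside a wheel, we can realize $12|34$ by the edges $v_1v_2$ and $v_3v_4$, and split the other six edges into two triangles. Call the transitions used in this way *red*. The symmetric realization of $23|41$ defines the *green* transitions. At each of the five vertices, red and green differ.

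**Proposition 2.** *The maximum number of closed trails in $F$, over all transitions, is $\mu=\mu_0+2|V(F_0)|$. It is attained with red and green transitions only.*

*Proof.* The realizations above attain this value. Conversely, a wheel is a simple graph with eight edges, so it contains at most two of the closed trails. If the trails passing through it realize $13|24$, they use at least four of its edges and leave room for only one closed trail. Replacing $13|24$ by an allowed transition in $F_0$ loses at most one trail. ∎

We now build the gadget graph $G$, with $q=2$. Identify the four half-edges at each vertex of $F$ with $\mathbb F_2^2$, so that red is the translation by $(1,0)$ and green is the translation by $(0,1)$. These four elements become the vertices of a gadget. The edges of $F$ become the *outer* edges of $G$, one at each vertex.

Put $a=\lfloor(p-1)/2\rfloor$ and
$$m_{(1,0)}=m_{(0,1)}=a,\qquad m_{(1,1)}=p-1-2a\le a.$$
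In every gadget, join each pair $\{x,x+t\}$ by $m_t$ *inner* edges. Then $G$ is $p$-regular and each gadget is connected.

Number the half-edges at $x$ as $(x,1),\dots,(x,p)$, where $(x,p)$ is outer. For $j<p$, an inner edge joins $(x,j)$ to $(x+t_j,j)$, and each nonzero $t$ occurs $m_t$ times among the $t_j$.

A solution is *normal* at a gadget, with *direction* $t\ne0$, if it pairs $(x,j)$ with $(x+t,j)$ for all $x$ in the gadget and all $j$.

**Normal form lemma.** *Every solution can be transformed, without decreasing the number of cycles, into one that is normal at all gadgets.*

*Proof of Theorem 1.* In a gadget with direction $t$, an index $j<p$ contributes two cycles if $t_j=t$ and one cycle otherwise. The inner edges therefore form $p-1+m_t\le p-1+a$ cycles, with equality for red and green. The outer edges form the closed trails of $F$ given by the directions. By the lemma and Proposition 2,
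$$\mathrm{opt}(G)=pn-(p-1+a)|V(F)|-2|V(F_0)|-\mu_0,$$
and an aligned solution attains this value.

We have $n=10|V(F_0)|\le10b$. By Proposition 1, the aliquoting optimum is $O(pb)$ and inherits a gap of $\eta_0b-O(\sqrt b)$. Instances with bounded $b$ can be solved directly, so the theorem follows. ∎

### 4.2. Proof of the Normal form lemma

Let $\theta$ lift $\alpha$, and fix a gadget $Q$. We will change $\theta$ only at $Q$ and at the $\alpha$-partners of its vertices. Other gadgets that are already normal therefore stay normal.

Let $i$ be the number of cycles consisting only of inner edges of $Q$. Delete the inner half-edges of $Q$. Whenever an alternating path ran through deleted half-edges, pair its two surviving ends. This gives a matching $\theta^\circ$ on the remaining half-edges, which forms $c(\theta)-i$ cycles with the remaining edges.

We will choose a direction $t$ and apply $k$ 2-breaks to $\theta^\circ$ so that

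* the outer half-edges of $Q$ are paired by the translation $t$, and
* outside $Q$, the matching is again a lift.

Pairing the inner half-edges by $t$ then gives a solution that is normal at $Q$. It has at least $c(\theta)-i-k+(p-1+m_t)$ cycles. So it is enough to achieve
$$i+k\le p-1+m_t.\tag{1}$$

*Case 1: all four vertices are matched outside $Q$.* Then $i=0$. Write $\bar x=\alpha(x)$, and denote the $\theta$-partner of $(x,j)$ by $(\bar x,j)$. The matching $\theta^\circ$ pairs $(x,p)$ with $(\bar x,p)$. For $j<p$, it pairs $(\bar x,j)$ with $(\overline{x+t_j},j)$.

Let $t$ be red. We aim to match $\bar x$ with $\overline{x+t}$. Two 2-breaks repair the index $p$, and one repairs each of the $p-1-a$ indices with $t_j\ne t$. Thus $k=p+1-a\le p-1+a$.

*Case 2: exactly two vertices are matched outside $Q$.* Let $\alpha$ match $x$ with $x+s$ inside $Q$, and the other two vertices $y,y+s$ with $w,w'$ outside. A cycle of inner edges can use only edges between $x$ and $x+s$, so $i\le m_s$.

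The matching $\theta^\circ$ pairs the four outer half-edges of $Q$ and the $2p$ half-edges at $w,w'$ among themselves. At most two 2-breaks pair the outer half-edges by $t$. After that, if $\ell$ pairs lie entirely at $w$, then $\ell$ pairs lie entirely at $w'$. Another $\ell$ 2-breaks make all of these run between $w$ and $w'$. Hence $k\le2+\ell$.

If $m_s=0$, then $p=2a+1$ and $\ell\le a$. Taking $t$ red gives $i+k\le2+a\le p-1+a$.

If $m_s\ge1$, take $t=s$. An inner edge between $y$ and $y+s$ gives a pair between $w$ and $w'$. The 2-break joining $(y,p)$ to $(y+s,p)$ gives a second one. The other 2-break touches neither pair. So $\ell\le\lfloor(p-2)/2\rfloor\le p-3$, and (1) follows.

*Case 3: $Q$ is matched within itself.* Then $\alpha$ acts on $Q$ as a translation, which we take as $t$. Only the four outer half-edges may need repair, so $k\le1$.

There are $2(p-1)$ inner edges, and at most $2m_t$ of them form cycles of length one. Therefore $i\le p-1+m_t$. If this inequality is strict, (1) holds. If it is an equality, every inner edge lies in a cycle of inner edges. Then $\theta$ already pairs the outer half-edges by $t$, and $k=0$. ∎

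## 5. Large ploidy and robust isomorphism

**Theorem 2.** *For every $\varepsilon>0$ there is $p$ such that, in all models, the optimum of the aliquoting problem is NP-hard to approximate within $4/3-\varepsilon$.*

**Theorem 3.** *For every $\varepsilon\in(0,1/2)$ there is $\Delta$ for which the following problem is NP-hard. Given two simple graphs of maximum degree at most $\Delta$, distinguish the case that they are $(1-\varepsilon)$-isomorphic from the case that they are not $\varepsilon$-isomorphic.*

In Section 4, the inner edges enforce the normal form, but their cost dilutes the gap. We now use gadgets with no inner edges. The ancestor will be held inside the gadgets by the asymmetry of the connections between them.

Several ingredients have earlier sources. Encoding constraints by twisted copies of a graph goes back to Cai, Fürer and Immerman [5], and robust asymmetry of random graphs was used in [17]. Goldreich and Wigderson [9] built large asymmetric graphs from small ones found by exhaustive search. Our use of noise to discard long lists of labels follows Håstad [11].

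### 5.1. Overview of the proof

A *link* is a parity-preserving perfect matching between two different gadgets. Two links are *parallel* if they join the same gadgets. A perfect matching $\alpha$ on $V(G)$ *preserves* an edge $xy$ if $\alpha(x)$ and $\alpha(y)$ are adjacent.

**Proposition 3.** *For every $\varepsilon\in(0,1/2)$ there are $p\ge2/\varepsilon$ and $q$, and a polynomial reduction from 3SAT to $p$-regular gadget graphs $G=(V,E)$ whose edges are partitioned into links, such that:*

1. *At most an $\varepsilon$ fraction of the links are parallel to another link.*
2. *If the formula is satisfiable, some aligned $\alpha$ maps at least a $1-\varepsilon$ fraction of the links onto themselves.*
3. *Otherwise, every perfect matching on $V$ preserves at most $\varepsilon|E|$ edges.*

*Proof of Theorem 2.* In the satisfiable case, lift $\alpha$ by pairing half-edges of the same link. Every link mapped onto itself splits into cycles of length two. So the cost is at most $(1+\varepsilon)|E|/2$.

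In any solution, the edges in cycles of length one or two are preserved. In the unsatisfiable case there are thus at most $\varepsilon|E|+|E|/3$ cycles, and $\mathrm{opt}(G)\ge(2/3-\varepsilon)|E|$.

We can merge two components of $G$ by a 2-break on two non-bridge edges. Making $G$ connected in this way changes every cost by at most $|V|\le\varepsilon|E|$. Now apply Proposition 1. The ratio between the two cases tends to $4/3$ as $\varepsilon\to0$. ∎

*Proof of Theorem 3.* Delete all links that are parallel to another link. At least half of the links remain. Let $G_0$ and $G_1$ be the subgraphs on the even and on the odd vertices. They are simple, have degree at most $p$, and have equal numbers of vertices and of edges.

In the satisfiable case, $\alpha$ shows that they are $(1-2\varepsilon)$-isomorphic. Conversely, a bijection witnessing $\beta$-isomorphism is a perfect matching on $V$. It preserves at least a $\beta$ fraction of the edges of both graphs, hence at least $\beta|E|/2$ edges of $G$. In the unsatisfiable case this forces $\beta\le2\varepsilon$. Rescaling $\varepsilon$ finishes the proof. ∎

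It remains to prove Proposition 3.

### 5.2. The construction

A *unique game* consists of variables with labels in $[q]$ and a multiset of constraints $x_v=\pi(x_u)$, where $u\ne v$ and each constraint has its own permutation $\pi$. Its *value* is the largest fraction of the constraints satisfied by one labeling.

**Unique Games theorem [18].** *For every $\delta\in(0,1/2)$ there are $q$ and a deterministic polynomial reduction from 3SAT to unique games over $[q]$. Satisfiable formulas give value at least $1-\delta$, and unsatisfiable formulas give value at most $\delta$.*

A random labeling shows that $q\ge1/\delta$. Put $\eta=\varepsilon/4$ and $r=\lceil\eta q\rceil$. We first choose $L$ large and then $\delta\le\varepsilon/4$ small, so that
$$(1-\eta)^L,\qquad 3L\delta,\qquad \frac1{2^{r-1}-1}\qquad\text{are all at most }\frac{\varepsilon}{216}.\tag{2}$$

*Step 1: bounded degree.* We use the standard expander replacement (see [16]). Give each variable one copy for each of its occurrences. On these copies, put a $k$-regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\delta$. Such expanders are constructible in polynomial time for all sizes, with $k$ depending only on $\delta$. Impose each constraint on all $k^2$ pairs of neighbors of its two occurrences.

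The new game is $k^2$-regular, and its value is at least the old value. For the converse, fix a labeling of the copies. Let $\mu_u\in\mathbb R^q$ be the distribution of labels on the copies of $u$, and $\nu_o$ the distribution on the neighbors of a copy $o$. By expansion, the mean of $\|\nu_o-\mu_u\|_2^2$ over the copies of $u$ is at most $\delta^2$.

The fraction of satisfied constraints is the mean of $\langle\pi\nu_o,\nu_{o'}\rangle$ over the old constraints, where $o,o'$ are the two occurrences. This is within $2\delta$ of the mean of $\langle\pi\mu_u,\mu_v\rangle$, which is at most the old value. So in the unsatisfiable case the new value is at most $3\delta$. From now on we work with the new game.

*Step 2: noise.* Let $\Omega=\mathbb F_2^q$, on which permutations of $[q]$ act by moving coordinates. We define a multigraph $K$ on the variables. It has one edge $e$, oriented from $u$ to $v$, for every choice of

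* a constraint $x_v=\pi(x_u)$,
* a set $J\subseteq[q]$ of size $r$,
* an invertible parity-preserving linear map $A$ of $\mathbb F_2^J$, extended by the identity on the other coordinates,
* an even vector $y\in\Omega$.

This edge carries the parity-preserving bijection $g_e(z)=\pi(Az)+y$. The multigraph $K$ has no loops and is $D$-regular for a constant $D$. Let $M$ be its number of edges.

*Step 3: asymmetric connections.* Let $\varphi$ be a partial injection from the vertices of a graph $R_e$ to those of a graph $R_{e'}$. We say that $\varphi$ *moves* an edge $f$ of $R_e$ if $\varphi(f)$ is an edge of $R_{e'}$ and, in the case $e=e'$, also $\varphi(f)\ne f$.

**Proposition 4.** *For every fixed $d$, we can construct in time polynomial in $M$ a number $N$ and simple $d$-regular bipartite graphs $R_1,\dots,R_M$, each with two sides indexed by $[N]$, such that:*

* *(a) Each $R_e$ has at most $18d|S||T|/N+3N$ edges between any sets $S,T$ on opposite sides.*
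* *(b) For all $e,e'$, every partial injection from $V(R_e)$ to $V(R_{e'})$ with domain of size $s$ moves at most $9s$ edges.*

We prove this in Section 5.4. Choose $d$ so that
$$\frac{18D+2+3|\Omega|}{d}\le\frac\varepsilon2.\tag{3}$$

The graph $G$ has a vertex $(u,i,z)$ for every variable $u$, $i\in[N]$ and $z\in\Omega$. Fixing $(u,i)$ gives a gadget. For every edge $e=uv$ of $K$ and every edge $ij$ of $R_e$, we add the link
$$\big\{\,(u,i,z)\,(v,j,g_e(z))\ :\ z\in\Omega\,\big\}.$$
Thus $G$ is regular of degree $p=dD\ge2/\varepsilon$, and $|E|=dD|V|/2=MdN|\Omega|$.

*Property 1.* Parallel links come from distinct edges $e,e'$ of $K$ with the same ends. Apply (b) to the bijection between $V(R_e)$ and $V(R_{e'})$ that identifies vertices representing the same gadget. It moves at most $18N$ edges. So at most $18DN$ of the $dN$ links over $e$ are parallel to another link, and (3) applies.

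*Property 2.* Take a labeling $x$ of value at least $1-\delta$. Let $\alpha$ flip coordinate $x_u$ in all gadgets of $u$. If the constraint of $e$ is satisfied and $x_u\notin J$, then flipping coordinate $x_u$ of $z$ flips exactly coordinate $x_v$ of $g_e(z)$. All links over $e$ are then mapped onto themselves. This fails for at most a $\delta+r/q\le2\delta+\eta\le\varepsilon$ fraction of the edges $e$.

### 5.3. Soundness

Let the formula be unsatisfiable, and let $\alpha$ be any perfect matching on $V$. Call an edge *locally preserved* if $\alpha$ keeps both of its ends in their gadgets and maps it to an edge of the same link.

**Approximate normal form lemma.** *At most $(18D+2)|E|/d$ edges are preserved but not locally preserved.*

*Proof.* For fixed $e=uv$ and $z$, the edges over $e$ between the vertices $(u,\cdot,z)$ and $(v,\cdot,g_e(z))$ form a copy of $R_e$. We call it a *sheet*. The sheets partition $E$, and every vertex lies in $D$ of them.

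For each ordered pair of sheets, $\alpha$ restricts to a partial injection from the first to the second. The sizes of the domains sum to $D^2|V|$. An edge that is mapped to an edge of a different link is moved by one of these injections. By (b), there are at most $9D^2|V|$ such edges.

Any other edge counted in the lemma is mapped into its own link with the two gadgets exchanged. It therefore joins some vertex $x$ to the gadget of $\alpha(x)$. Each $x$ has at most one such edge in each sheet, so there are at most $D|V|$ of them. Finally, $|V|=2|E|/(dD)$. ∎

To count the locally preserved edges, let $\sigma_u(z,w)$ be the fraction of indices $i$ with $\alpha(u,i,z)=(u,i,z+w)$. Then $\sigma_u(z,0)=0$ and $\sum_w\sigma_u(z,w)\le1$.

For an edge $e=uv$ of $K$, we have $g_e(z+w)=g_e(z)+\pi Aw$. Apply (a), for every $e$, $z$ and $w$, to the two sets of indices counted by $\sigma_u(z,w)$ and $\sigma_v(g_e(z),\pi Aw)$. After summing and dividing by $|E|$, the fraction of locally preserved edges is at most
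$$18W+\frac{3|\Omega|}{d},\qquad\text{where}\quad W=\mathbb E_{e,z}\sum_w\sigma_u(z,w)\,\sigma_v\big(g_e(z),\pi Aw\big).\tag{4}$$

**Proposition 5.** $W\le\varepsilon/36$.

*Proof.* Put $P_u(w)=\mathbb E_z\,\sigma_u(z,w)$. These numbers sum to at most one, and $P_u(0)=0$. As the shift $y$ varies, $g_e(z)$ is uniform on half of $\Omega$. Therefore
$$W\le2\,\mathbb E\sum_wP_u(w)\,P_v(\pi Aw),$$
where the expectation is over the constraint, $J$ and $A$. We split the expected sum into three parts.

First, suppose that $w$ is nonzero on $J$. The maps $A$ act transitively on the odd vectors of $\mathbb F_2^J$, and also on its nonzero even vectors. So $Aw$ is uniform on at least $2^{r-1}-1$ vectors. These terms contribute at most $1/(2^{r-1}-1)$.

Second, suppose that $w$ has more than $L$ ones and vanishes on $J$. For a fixed $w$ with that many ones, it vanishes on $J$ with probability at most $(1-\eta)^L$. This bounds the contribution of these terms.

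In the remaining terms, $Aw=w$ and $w$ has between 1 and $L$ ones. Label each variable $u$ independently as follows: pick $w$ with probability $P_u(w)$ and choose a random coordinate in its support. With the leftover probability, use any label. If $u$ picks $w$ with at most $L$ ones and $v$ picks $\pi w$, their constraint is satisfied with probability at least $1/L$. The game has value at most $3\delta$, so these terms contribute at most $3L\delta$.

By (2), $W\le2\cdot3\cdot\varepsilon/216=\varepsilon/36$. ∎

The lemma, (3), (4) and Proposition 5 show that $\alpha$ preserves at most $\varepsilon|E|$ edges. This is Property 3.

### 5.4. Proof of Proposition 4

We choose the graphs one at a time. They will be so small that each can be found by exhaustive search.

Fix $\zeta>0$ with $162d^3\zeta^2\le1/10$. Let $N$ be the least multiple of $d$ that exceeds a sufficiently large constant and satisfies $N^{\zeta N/2}\ge M$. Then $N^N$ is polynomial in $M$. There are $N^{O(N)}$ candidate graphs and partial injections, so the search takes polynomial time. It remains to show that a suitable next graph always exists.

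Split each side into $d$ groups of size $N/d$. Between every left group and every right group, put an independent uniformly random perfect matching. The resulting graph $R$ is simple and $d$-regular.

Put $\rho=3d/N$. Since $m!/(m-k)!\ge(m/3)^k$ for $k\le m$, any $k$ prescribed vertex pairs are all edges with probability at most $\rho^k$. Consequently,
$$\Pr[\text{at least $k$ of $m$ given pairs are edges}]\le(3m\rho/k)^k.\tag{5}$$
We bound the probabilities of four kinds of failure. The implicit constants depend only on $d$.

*Property (a).* For fixed $S,T$, inequality (5) bounds the probability of failure by $2^{-3N}$. There are $4^N$ choices of $S,T$, so the total is at most $2^{-N}$.

*Injections from $R$ to itself.* Suppose that $\varphi$ has a domain of size $s$ and moves more than $9s$ edges. We can greedily select $3s$ moved edges $f$ so that all $6s$ edges $f,\varphi(f)$ are distinct, because each choice excludes at most two others. For a fixed $\varphi$, such a selection exists with probability at most
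$$\binom{s^2}{3s}\rho^{6s}\le(s\rho^2)^{3s}=O(1/N)^{3s}.$$
There are at most $(2N)^{2s}$ maps $\varphi$ with a domain of size $s$. The sum over $s\ge1$ is $o(1)$.

*Injections to an earlier graph, with $s\le\zeta N$.* It suffices that no set of $s$ vertices spans $3s$ edges of $R$. By (5), the probability of failure is at most
$$\sum_{1\le s\le\zeta N}\Big(\frac{6N}s\Big)^s(s\rho)^{3s}=\sum_{1\le s\le\zeta N}\Big(\frac{162d^3s^2}{N^2}\Big)^s\le\frac19.$$

*Injections to an earlier graph, with $s>\zeta N$.* A fixed $\varphi$ maps at most $ds$ vertex pairs to edges of the earlier graph. By (5), at least $3s$ of these pairs are edges of $R$ with probability at most $(d\rho)^{3s}$. Summing over $\varphi$, $s$ and the earlier graphs gives $M\cdot O(1/N)^{\zeta N}=o(1)$.

Injections from an earlier graph to $R$ are covered by taking inverses. The total probability of failure is below one, so the next graph exists. This proves Proposition 4, and with it Proposition 3 and Theorems 2 and 3. ∎

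## 6. Conclusion

Aliquoting under the DCJ and RT distances is polynomial for two copies of each gene and NP-hard for any larger number. The same approach shows that robust graph isomorphism is NP-hard for every constant gap. Three questions remain.

1. What is the best ratio for DCJ aliquoting with arbitrary ploidy? We have only placed it between $4/3$ and 2. Our lower bound excludes cycles of length one and two, and improving it requires control of longer cycles.
2. How well can the case $p=3$ be approximated? The constant in Theorem 1 is very close to one.
3. How does the degree in Theorem 3 depend on $\varepsilon$? In particular, is robust isomorphism NP-hard for cubic graphs, with a fixed soundness below one?

## References

1. V. Arvind, J. Köbler, S. Kuhnert, Y. Vasudev, Approximate graph isomorphism, MFCS 2012.
2. P. Avdeyev, N. Alexeev, Y. Rong, M. A. Alekseyev, A unified ILP framework for core ancestral genome reconstruction problems, Bioinformatics 36 (2020).
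3. A. Bergeron, J. Mixtacki, J. Stoye, A unifying view of genome rearrangements, WABI 2006.
4. P. Berman, M. Karpinski, On some tighter inapproximability results, ICALP 1999.
5. J.-Y. Cai, M. Fürer, N. Immerman, An optimal lower bound on the number of variables for graph identification, Combinatorica 12 (1992).
6. A. Caprara, The reversal median problem, INFORMS J. Comput. 15 (2003).
7. L. Cunha, T. Nascimento, A. Mary, The Swap Median and Swap Closest problems are NP-complete for three permutations, arXiv:2409.09734.
8. N. El-Mabrouk, D. Sankoff, The reconstruction of doubled genomes, SIAM J. Comput. 32 (2003).
9. O. Goldreich, A. Wigderson, Robustly self-ordered graphs: constructions and applications to property testing, CCC 2021.
10. S. Hannenhalli, P. Pevzner, Transforming cabbage into turnip, J. ACM 46 (1999).
11. J. Håstad, Some optimal inapproximability results, J. ACM 48 (2001).
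12. S. Khot, On the power of unique 2-prover 1-round games, STOC 2002.
13. J. Kováč, On the complexity of rearrangement problems under the breakpoint distance, arXiv:1112.2172.
14. E. M. Luks, Isomorphism of graphs of bounded valence can be tested in polynomial time, J. Comput. Syst. Sci. 25 (1982).
15. J. Mixtacki, Genome halving under DCJ revisited, COCOON 2008.
16. D. Moshkovitz, R. Raz, Two-query PCP with subconstant error, J. ACM 57 (2010).
17. R. O'Donnell, J. Wright, C. Wu, Y. Zhou, Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs, SODA 2014.
18. OpenAI, The Unique Games Theorem, preprint, github.com/openai/math, September 2026.
19. R. Warren, D. Sankoff, Genome aliquoting with double cut and join, BMC Bioinformatics 10, Suppl. 1 (2009).
20. R. Warren, D. Sankoff, Genome aliquoting revisited, J. Comput. Biol. 18 (2011).
21. A. W. Xu, D. Sankoff, Decompositions of multiple breakpoint graphs and rapid exact solutions to the median problem, WABI 2008.
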